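\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}

\newcommand{\kk}{\pmb k}
\newcommand{\m}{\mathfrak m}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Betti numbers of strongly and universally Koszul algebras]
{The Betti numbers of strongly Koszul and universally Koszul algebras}
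\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a strongly Koszul algebra, or a universally Koszul algebra, is
defined by $g$ quadrics, then its $i^{\text{th}}$ Betti number is at most
$\binom gi$ and its projective dimension is at most the analytic spread of its
defining ideal. The proof works over every field and applies to each algebra
with a hereditary Koszul filtration. For these algebras, this answers a question
that Avramov, Conca, and Iyengar asked about all Koszul algebras. As an
application, we obtain the bound on projective dimension for every algebra of
regularity at most two which has a Koszul filtration of any kind.
\end{abstract}

\maketitle

\section{Introduction.}

Let $S$ be a standard graded polynomial ring over a field and $R=S/I$ be a Koszul
algebra, where $I$ is minimally generated by $g$ quadrics. Avramov, Conca, and
Iyengar \cite[6.5]{ACI10} asked whether
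\[
\beta_i^S(R)\le\binom gi,\quad\text{for all $i$,}\tag{$*$}
\]
and, in particular, whether $\pd_SR\le g$. When $I$ is a monomial ideal, $(*)$ is
read from the Taylor resolution \cite{T66}. It follows that $(*)$ holds when $I$
has a Gr\"obner basis of quadrics, and then for the LG-quadratic algebras, which
are the quotients of such rings by regular sequences of linear forms. The
inequality is also known when $g\le3$, by Boocher, Hassanzadeh, and Iyengar
\cite{BHI17}; when $I$ is an almost complete intersection, by Mastroeni
\cite{M18}; and when $g=4$, by Mantero and Mastroeni \cite{MM21}.

Apart from Gr\"obner bases, the usual way to prove that an algebra is Koszul is
to exhibit a Koszul filtration, in the sense of Conca, Trung, and Valla
\cite{CTV01}. Neither method subsumes the other; see \cite{BNTW26}. We show that
the second method also yields $(*)$, provided the filtration is \emph{hereditary};
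that is, provided it induces a Koszul filtration on the quotient by each of its
members. Strongly Koszul algebras and universally Koszul algebras have such
filtrations. (Definitions are given in Section~\ref{2.D}.) Our main result,
Theorem~\ref{main}, establishes $(*)$ in this setting with no restriction on the
field, the height of $I$, or the number of quadrics. It also replaces the bound
$\pd_SR\le g$ by the stronger bound $\pd_SR\le\ell$, where $\ell$ is the analytic
spread of $I$. We do not settle the question for all Koszul algebras. For a Koszul
filtration which is not hereditary, our result is Theorem~\ref{rows}, which gives
$\pd_SR\le\ell$ when $R$ has regularity at most two.

The proof compares $R$ with $R/(x)$, for a linear form $x$, and filters the
annihilator of $x$ by cyclic modules. Both devices are familiar from the study of
monomial ideals; see the splittings of edge ideals in \cite{HV07} and the ideals
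with linear quotients in \cite{HT02}. The new ingredient is the count of quadrics
in Proposition~\ref{count}. If the annihilator of $x$ has $e$ generators, then
this count allows us to match the $e$ cyclic modules with the exponents
$g-1,\dots,g-e$ in the identity
\[
(1+t)^g=(1+t)^{g-e}+t\sum_{i=1}^e(1+t)^{g-i}.
\]

Theorem~\ref{main} reaches beyond the LG-quadratic algebras. Conca \cite{C14}
found a Koszul algebra, defined by five quadrics, which is not LG-quadratic. We
show in Example~\ref{Ex}.(\ref{Ex.c}) that this algebra has a hereditary Koszul
filtration.

\tableofcontents

\section{Notation, conventions, and preliminary results.}

\subsection{Terminology.}

\begin{chunk}
Throughout, $\kk$ is an arbitrary field, and all modules are graded and finitely
generated. The phrase ``$R=S/I$ is a quadratic algebra'' means that $S$ is a
standard graded polynomial ring over $\kk$ in finitely many variables and that $I$
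is generated by $I_2$. We allow $I=0$ and $S=\kk$. We identify $R_1$ with $S_1$,
write $\m$ for the ideal $R_1R$, and set $g(R)=\dim_{\kk}I_2$.
\end{chunk}

\begin{chunk}\label{quot}
If $L$ is a subspace of $S_1$, then we set
\[
S_L=S/LS,\qquad I_L=IS_L,\qquad\text{and}\qquad R_L=R/LR.
\]
Thus $R_L=S_L/I_L$ is again a quadratic algebra, and
\begin{equation}\label{gL}
g(R_L)=g(R)-\dim_{\kk}(I_2\cap LS).
\end{equation}
\end{chunk}

\begin{chunk}
If $M$ is an $S$-module, then
\[
\beta^S_{i,j}(M)=\dim_{\kk}\Tor_i^S(M,\kk)_j,\qquad
\beta_i^S(M)=\sum_j\beta^S_{i,j}(M),\qquad
P^S_M=\sum_i\beta_i^S(M)t^i.
\]
When no ring is displayed, the invariants of a quadratic algebra are computed over
its own polynomial ring. For example, $P_R=P^S_R$, $P_{R_L}=P^{S_L}_{R_L}$, and
$\pd R_L=\pd_{S_L}R_L$. The regularity of $R$ is
$\reg R=\max\{j-i\mid\beta_{i,j}(R)\neq0\}$. The symbol $\preccurlyeq$ denotes
coefficient-wise inequality of polynomials. In this language, $(*)$ reads
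$P_R\preccurlyeq(1+t)^{g(R)}$.
\end{chunk}

\subsection{Betti numbers and change of rings.}

\begin{chunk}\label{ses}
If $0\to M'\to M\to M''\to0$ is an exact sequence of $S$-modules, then
$\beta^S_{i,j}(M)\le\beta^S_{i,j}(M')+\beta^S_{i,j}(M'')$, by the long exact
sequence of $\Tor$.
\end{chunk}

\begin{chunk}\label{regular}
If the non-zero linear form $x$ is regular on the $S$-module $M$, then the minimal
resolution of $M$ remains a minimal resolution modulo $x$. Hence
$\beta^S_{i,j}(M)=\beta^{S/xS}_{i,j}(M/xM)$.
\end{chunk}

\begin{chunk}\label{kunneth}
Let $L\subseteq S_1$ be a subspace of dimension $d$ and $M$ be an $S_L$-module.
A complement of $L$ in $S_1$ identifies $S$ with $S_L\otimes_{\kk}\Sym L$. The
minimal $S$-resolution of $M$ is then the tensor product of its minimal
$S_L$-resolution with the Koszul complex on a basis of $L$. Therefore
\[
\beta^S_{i,i+r}(M)=\sum_{a=0}^d\binom da\beta^{S_L}_{i-a,\,i-a+r}(M)
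\qquad\text{and}\qquad P^S_M=(1+t)^dP^{S_L}_M.
\]
\end{chunk}

\begin{chunk}\label{semi}
Let $\ini(I)$ be the initial ideal of $I$ with respect to a monomial order or a
weight vector. Then $S/I$ and $S/\ini(I)$ have the same Hilbert function, and
$\beta^S_{i,j}(S/I)\le\beta^S_{i,j}(S/\ini(I))$ for all $i$ and $j$; see
\cite[Sect.~3.3]{HH11}.
\end{chunk}

\subsection{Analytic spread.}

\begin{chunk}\label{spread}
For a quadratic algebra $R=S/I$, let $\ell(R)$ be the Krull dimension of the
subalgebra $\kk[I_2]$ of $S$. This subalgebra is isomorphic to
$\bigoplus_m(I^m\otimes_S\kk)$; so $\ell(R)$ is the analytic spread of $I$. It is
also the transcendence degree of $\kk[I_2]$ over $\kk$. In particular,
\[
\ell(R)\le\min\{g(R),\dim S\}.
\]
\end{chunk}

\begin{observation}\label{chain}
Let $R=S/I$ be a quadratic algebra and $L$ be a subspace of $S_1$. Suppose that
$V_0\subseteq V_1\subseteq\dots\subseteq V_d=L$ are subspaces, with $0\le d$, and
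that $I_2\cap V_{i-1}S\neq I_2\cap V_iS$ for $1\le i\le d$. Then
$d+\ell(R_L)\le\ell(R)$.
\end{observation}

\begin{proof}
Let $A=\kk[I_2]$. The ideals $A\cap V_iS$ form a strictly increasing chain of
prime ideals of $A$. The quotient $A/(A\cap LS)$ is the image of $A$ in $S_L$.
This image is $\kk[(I_L)_2]$, which has dimension $\ell(R_L)$.
\end{proof}

\subsection{Koszul filtrations.}\label{2.D}

\begin{definition}\label{filt}
Let $R$ be a quadratic algebra and $\F$ be a set of ideals of $R$. Assume that
each member of $\F$ is generated by linear forms and that $0$ and $\m$ are in $\F$.
\begin{enumerate}[\rm(a)]
\item (\cite{CTV01}) The set $\F$ is a \emph{Koszul filtration} if, for each
non-zero $K\in\F$, there exists $K'\in\F$ such that $K'\subsetneq K$, the module
$K/K'$ is cyclic, and $(K':K)\in\F$.
\item We call $\F$ a \emph{hereditary Koszul filtration} if, for each pair
$J\subsetneq K$ in $\F$, there exists $K'\in\F$ such that
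$J\subseteq K'\subsetneq K$, the module $K/K'$ is cyclic, and $(K':K)\in\F$.
\end{enumerate}
\end{definition}

In either case, $K=K'+(y)$ for some linear form $y\notin K'$. An algebra with a
Koszul filtration is Koszul; see \cite{CTV01} or \cite[3.10]{CDR13}.

\begin{chunk}\label{inherit}
If $\F$ is a hereditary Koszul filtration of $R$ and $J\in\F$, then
\[
\{K/J\mid K\in\F\text{ and }J\subseteq K\}
\]
is a hereditary Koszul filtration of $R/J$, because $(K'/J:K/J)=(K':K)/J$
whenever $J\subseteq K'\subseteq K$.
\end{chunk}

\begin{chunk}\label{strong}
Strongly Koszul algebras were introduced by Herzog, Hibi, and Restuccia
\cite{HHR00}. We use the version of the definition in \cite[Sect.~3]{CDR13}, which
does not involve an ordering of the variables. The algebra $R$ is \emph{strongly
Koszul} if $R_1$ has a basis $B$ such that, for each $B'\subsetneq B$ and each
$y\in B\setminus B'$, the ideal $((B'):y)$ is generated by a subset of $B$. In this
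case, the ideals generated by the subsets of $B$ form a hereditary Koszul
filtration: to obtain $K'$, omit from $K$ one element of $B$ which is not in $J$.
Every algebra defined by quadratic monomials is strongly Koszul.
\end{chunk}

\begin{chunk}\label{univ}
Following Conca \cite{C00}, the algebra $R$ is \emph{universally Koszul} if every
ideal generated by linear forms has a linear resolution over $R$. In this case,
the set of all such ideals is a hereditary Koszul filtration. Indeed, if $K'$ is
such an ideal and $y\notin K'$ is a linear form, then the exact sequence
\[
0\to K'\to K'+(y)\to\big(R/(K':y)\big)(-1)\to0
\]
shows that $\Tor_1^R(R/(K':y),\kk)$ is concentrated in degree one.
\end{chunk}

\section{The quadrics associated to the annihilator of a linear form.}

The goal of this section is Proposition~\ref{count}. It shows that each colon ideal
which arises when one filters the annihilator of a linear form must contain many
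of the defining quadrics. No Koszul hypothesis is needed.

\begin{data}\label{data}
\begin{enumerate}[\rm(a)]
\item\label{data.a} Let $R=S/I$ be a quadratic algebra, $x$ be a non-zero linear
form, and $X=\kk x$. Assume that $(0:_Rx)=YR$ for a subspace $Y$ of $S_1$. Set
$g=g(R)$ and $e=\dim_{\kk}Y$. The case $e=0$ is allowed.
\item\label{data.b} Let $y_1,\dots,y_e$ be a basis of $Y$ and $Y_j$ be the span of
$y_1,\dots,y_j$, with $Y_0=0$. Assume that, for $1\le j\le e$, there is a subspace
$L_j$ of $S_1$ with
\[
(Y_{j-1}R:_Ry_j)=L_jR.
\]
Set $d_j=\dim_{\kk}L_j$.
\end{enumerate}
\end{data}

\begin{observation}\label{easy}
Adopt Data~{\rm\ref{data}.(\ref{data.a})}. Then
\begin{enumerate}[\rm(a)]
\item\label{easy.a} $I_2\cap XS=xY$, and hence $g(R_X)=g-e${\rm;}
\item\label{easy.b} $\ell(R_X)\le\ell(R)$, and the inequality is strict if
$1\le e${\rm;} and
\item\label{easy.c} $e+\ell(R_Y)\le\ell(R)$.
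\end{enumerate}
\end{observation}

\begin{proof}
(\ref{easy.a}) A linear form $z$ satisfies $xz\in I$ if and only if $z\in Y$. Now
use (\ref{gL}).

\smallskip\noindent(\ref{easy.b}) Apply Observation~\ref{chain} with $L=X$. One may
always take $d=0$. If $1\le e$, then, by (\ref{easy.a}), one may use the chain
$0\subseteq X$.

\smallskip\noindent(\ref{easy.c}) We may assume $1\le e$. Choose a basis
$v_1,\dots,v_e$ of $Y$, with $v_e=x$ if $x\in Y$. Let $V_i$ be the span of
$v_1,\dots,v_i$. For $1\le i\le e$, the quadric $xv_i$ is in $I_2\cap V_iS$.
Neither of its factors is in the prime ideal $V_{i-1}S$. Apply
Observation~\ref{chain}.
\end{proof}

\begin{definition}\label{sigma}
In the situation of Data~\ref{data}, define, for $1\le j\le e$,
\[
\sigma(j)=\begin{cases}
e-j+1,&\text{if $x\notin Y_j$,}\\
1,&\text{if $x\in Y_j\setminus Y_{j-1}$, and}\\
e-j+2,&\text{if $x\in Y_{j-1}$.}
\end{cases}
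\]
\end{definition}

\begin{proposition}\label{count}
Adopt Data~{\rm\ref{data}}. Then $\sigma$ is a permutation of $\{1,\dots,e\}$, and
\[
d_j-1+g(R_{L_j})\le g-\sigma(j),\quad\text{for $1\le j\le e$.}
\]
\end{proposition}

\begin{proof}
If $x\notin Y$, then the values of $\sigma$ are $e,e-1,\dots,1$. Otherwise, there
is a unique $p$ with $x\in Y_p\setminus Y_{p-1}$. The values of $\sigma$ are then
$e,\dots,e-p+2$ for $j<p$; the value $1$ for $j=p$; and $e-p+1,\dots,2$ for $p<j$.
Thus $\sigma$ is a permutation.

Fix $j$ and let $N=I_2\cap L_jS$. In view of (\ref{gL}), we must prove that
\begin{equation}\label{goal}
d_j-1+\sigma(j)\le\dim_{\kk}N.
\end{equation}
Let $\pi:S\to S/Y_{j-1}S$ be the quotient map and $N_0=N\cap\ker\pi$. Then
\[
\dim_{\kk}N=\dim_{\kk}N_0+\dim_{\kk}\pi(N).
\]
The target of $\pi$ is a polynomial ring and $\pi(y_j)\neq0$. Notice that
$Y_{j-1}\subseteq L_j$. Also $x\in L_j$, because $xy_j=0$ in $R$.

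We have two sources of elements of $N$. First, since $x\in L_j$,
\begin{equation}\label{first}
xY\subseteq N.
\end{equation}
Second, let $z\in L_j$. The quadric $zy_j$ lies in $I+Y_{j-1}S$; so there is an
element $w\in Y_{j-1}S_1$ with $zy_j+w\in I_2$. Both $zy_j$ and $w$ are in $L_jS$.
Hence $zy_j+w\in N$, and therefore
\begin{equation}\label{second}
\pi(y_j)\pi(L_j)\subseteq\pi(N).
\end{equation}
The left side of (\ref{second}) has dimension $d_j-j+1$. We now treat the three
cases of Definition~\ref{sigma}.

\smallskip\noindent{\it Case $x\in Y_j\setminus Y_{j-1}$.} By (\ref{first}), $N_0$
contains $xY_{j-1}$, which has dimension $j-1$. Thus
\[
\dim_{\kk}N\ge(j-1)+(d_j-j+1)=d_j-1+\sigma(j).
\]

\smallskip\noindent{\it Case $x\in Y_{j-1}$.} Here $N_0$ contains all of $xY$. Thus
\[
\dim_{\kk}N\ge e+(d_j-j+1)=d_j-1+\sigma(j).
\]

\smallskip\noindent{\it Case $x\notin Y_j$.} Again $N_0$ contains $xY_{j-1}$. By
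(\ref{first}), $\pi(N)$ contains $\pi(x)\pi(Y)$, which has dimension $e-j+1$. The
linear forms $\pi(x)$ and $\pi(y_j)$ are linearly independent; so a quadric which
is divisible by both of them is a scalar multiple of their product. It follows that
$\pi(x)\pi(Y)\cap\pi(y_j)\pi(L_j)$ has dimension at most one. Thus
\[
\dim_{\kk}N\ge(j-1)+(e-j+1)+(d_j-j+1)-1=d_j-1+\sigma(j).
\]
The inequality (\ref{goal}) holds in each case.
\end{proof}

\section{The reduction step.}

In this section we show that each of our two bounds passes to $R$ from certain
quotients of $R$ of smaller embedding dimension. The bound on Betti numbers uses
all of Data~\ref{data}. The bound on projective dimension uses only part
(\ref{data.a}).

\begin{proposition}\label{betti}
Adopt Data~{\rm\ref{data}}.
\begin{enumerate}[\rm(a)]
\item\label{betti.a} There is an inequality
\[
P_R\preccurlyeq P_{R_X}+t\sum_{j=1}^e(1+t)^{d_j-1}P_{R_{L_j}}.
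\]
\item\label{betti.b} If $P_{R_L}\preccurlyeq(1+t)^{g(R_L)}$ for each $L$ in
$\{X,L_1,\dots,L_e\}$, then $P_R\preccurlyeq(1+t)^g$.
\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{betti.a}) The natural surjection $I/xI\to I_X$ has kernel $(I\cap xS)/xI$.
Since $I\cap xS=x(I:_Sx)$ and $(I:_Sx)/I=(0:_Rx)=YR$, we obtain an exact sequence
of $S_X$-modules
\[
0\to(YR)(-1)\to I/xI\to I_X\to0.
\]
The element $x$ is regular on the $S$-module $I$. Apply \ref{regular} and \ref{ses}
to see that
\begin{equation}\label{step}
P_R=1+tP^S_I=1+tP^{S_X}_{I/xI}\preccurlyeq1+tP^{S_X}_{I_X}+tP^{S_X}_{YR}
=P_{R_X}+tP^{S_X}_{YR}.
\end{equation}
The $S_X$-module $YR$ is filtered by the submodules $Y_jR$, and
\[
Y_jR/Y_{j-1}R\cong R_{L_j}(-1).
\]
We know that $x\in L_j$; so $S_{L_j}$ is the quotient of $S_X$ by $d_j-1$ linearly
independent linear forms. It follows from \ref{ses} and \ref{kunneth} that
\[
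P^{S_X}_{YR}\preccurlyeq\sum_{j=1}^e(1+t)^{d_j-1}P_{R_{L_j}}.
\]
Insert this inequality into (\ref{step}).

\smallskip\noindent(\ref{betti.b}) If $0\le a\le b$, then
$(1+t)^a\preccurlyeq(1+t)^b$. Combine (\ref{betti.a}),
Observation~\ref{easy}.(\ref{easy.a}), and Proposition~\ref{count} to obtain
\begin{align*}
P_R&\preccurlyeq(1+t)^{g-e}+t\sum_{j=1}^e(1+t)^{d_j-1+g(R_{L_j})}\\
&\preccurlyeq(1+t)^{g-e}+t\sum_{j=1}^e(1+t)^{g-\sigma(j)}\\
&=(1+t)^{g-e}+\sum_{i=1}^e\big((1+t)^{g-i+1}-(1+t)^{g-i}\big)=(1+t)^g.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{pd}
Adopt Data~{\rm\ref{data}.(\ref{data.a})}. Assume that $\pd R_X\le\ell(R_X)$. If
$1\le e$, then assume also that $\pd R_Y\le\ell(R_Y)$. Then $\pd R\le\ell(R)$.
\end{proposition}

\begin{proof}
If $e=0$, then $x$ is regular on $R$. In this case, \ref{regular} and
Observation~\ref{easy}.(\ref{easy.b}) give
$\pd R=\pd R_X\le\ell(R_X)\le\ell(R)$. If $1\le e$, then apply \ref{ses} and
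\ref{kunneth} to the exact sequence
\begin{equation}\label{mult}
0\to R_Y(-1)\xrightarrow{\ x\ }R\to R_X\to0.
\end{equation}
The result is
\[
\pd R\le\max\{e+\pd R_Y,\ 1+\pd R_X\}\le\max\{e+\ell(R_Y),\ 1+\ell(R_X)\}.
\]
According to Observation~\ref{easy}, the right side is at most $\ell(R)$.
\end{proof}

\section{The main theorem.}

A Koszul filtration supplies Data~\ref{data}. When the filtration is hereditary, it
also supplies this data for each quotient which appears in
Propositions~\ref{betti} and \ref{pd}; so the reduction step can be iterated.

\begin{theorem}\label{main}
Let $R=S/I$ be a quadratic algebra, with $I$ minimally generated by $g$ quadrics.
If $R$ has a hereditary Koszul filtration, then the following statements hold{\rm:}
\begin{enumerate}[\rm(a)]
\item\label{main.a} $\beta_i^S(R)\le\binom gi$, for all $i${\rm;} and
\item\label{main.b} $\pd_SR\le\ell(R)\le g$.
\end{enumerate}
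\end{theorem}

\begin{proof}
The inequality $\ell(R)\le g$ is recorded in \ref{spread}. We prove the other
assertions by induction on $\dim_{\kk}R_1$. They are clear when $R=\kk$.

Assume $R_1\neq0$ and let $\F$ be a hereditary Koszul filtration of $R$. Apply
Definition~\ref{filt} to a minimal non-zero member $K$ of $\F$. The ideal $K'$ must
be zero. Thus $K=XR$, where $X$ is spanned by a non-zero linear form $x$, and
$(0:_Rx)\in\F$. Write $(0:_Rx)=YR$, with $Y\subseteq S_1$.

Now apply Definition~\ref{filt} repeatedly, beginning with the ideal $YR$ and ending
when the zero ideal is reached. This produces a basis $y_1,\dots,y_e$ of $Y$ such
that each of the ideals $(Y_{j-1}R:_Ry_j)$ is in $\F$. In particular, each of these
ideals has the form $L_jR$, with $L_j\subseteq S_1$. We have produced all of
Data~\ref{data}.

Let $L$ be one of the subspaces $X,L_1,\dots,L_e$, or, if $1\le e$, the subspace
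$Y$. Then $LR\in\F$. Furthermore, $L\neq0$; recall that $x\in L_j$. By
\ref{inherit}, the quadratic algebra $R_L$ has a hereditary Koszul filtration. The
induction hypothesis gives
\[
P_{R_L}\preccurlyeq(1+t)^{g(R_L)}\qquad\text{and}\qquad\pd R_L\le\ell(R_L).
\]
Assertion (\ref{main.a}) now follows from Proposition~\ref{betti}.(\ref{betti.b}),
and assertion (\ref{main.b}) follows from Proposition~\ref{pd}.
\end{proof}

\begin{corollary}\label{classes}
Let $R=S/I$ be a strongly Koszul algebra or a universally Koszul algebra. If $I$ is
minimally generated by $g$ quadrics, then $\beta_i^S(R)\le\binom gi$ for all $i$,
and $\pd_SR$ is at most the analytic spread of $I$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main} with \ref{strong} and \ref{univ}.
\end{proof}

Theorem~\ref{main} may be used together with the degeneration arguments which are
customary in this subject. The next result contains the known case of LG-quadratic
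algebras; take $\ini(I)$ to be a monomial ideal.

\begin{corollary}\label{degen}
Let $R=S/I$ be a quadratic algebra, $\ini(I)$ be the initial ideal of $I$ with
respect to a monomial order or a weight vector, and $J$ be the ideal generated by
$\ini(I)_2$.
\begin{enumerate}[\rm(a)]
\item\label{degen.a} There is an inequality $\ell(S/J)\le\ell(R)$.
\item\label{degen.b} If $\ini(I)=J$ and $S/J$ has a hereditary Koszul filtration,
then both conclusions of Theorem~{\rm\ref{main}} hold for $R$. Furthermore, $(*)$
holds for every quotient of $R$ by a regular sequence of linear forms.
\end{enumerate}
\end{corollary}

\begin{proof}
(\ref{degen.a}) The initial form of a product is the product of the initial forms.
Hence $J^m\subseteq\ini(I^m)$, and
$\dim_{\kk}(J^m)_{2m}\le\dim_{\kk}(I^m)_{2m}$, for all $m$. These two functions of
$m$ are the Hilbert functions of $\kk[J_2]$ and $\kk[I_2]$.

\smallskip\noindent(\ref{degen.b}) Apply Theorem~\ref{main} to $S/J$, and then use
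\ref{semi} and (\ref{degen.a}). By \ref{regular}, a regular sequence of linear
forms changes none of the Betti numbers; in particular, it does not change $g$.
\end{proof}

\begin{examples}\label{Ex}
Example (\ref{Ex.a}) shows that the bounds of Theorem~\ref{main} are attained.
Example (\ref{Ex.b}) shows that they fail for arbitrary quadratic algebras. Both
are well known. The ring in (\ref{Ex.c}) is due to Conca.
\begin{enumerate}[\rm(a)]
\item\label{Ex.a} Let $S=\kk[x,y_1,\dots,y_g]$ and $I=x(y_1,\dots,y_g)$. The module
$I$ is isomorphic to a shift of $(y_1,\dots,y_g)$. Thus $P_R=(1+t)^g$ and
$\pd R=\ell(R)=g$.

\item\label{Ex.b} Let $R=\kk[x,y,a,b]/(x^2,y^2,ax+by)$. The element $xy$ is a
non-zero element of the socle of $R$. Thus $\pd R=4$, although $g(R)=3$.

\item\label{Ex.c} Let
\[
R=\kk[a,b,c,d]/(ac,\ ad,\ ab-bd,\ a^2+bc,\ b^2).
\]
Conca showed that $R$ has a Koszul filtration and that its Hilbert series is not
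the Hilbert series of any LG-quadratic algebra; see \cite{C14} and
\cite[Ex.~1.2]{MM22}. Let $\F$ consist of $0$, $(c)$, $(c,d)$, and all of the
ideals which are generated by a set of variables that includes $a$. We verify that
$\F$ is a hereditary Koszul filtration. We need the equalities
\begin{gather*}
(0:a)=(c,d),\qquad(0:c)=(a),\qquad((c):d)=(a,c),\\
((c):a)=(a,c,d),\qquad\text{and}\qquad((c,d):a)=\m.
\end{gather*}
The inclusions ``$\supseteq$'' are visible from the equations. The quotients of $R$
by the five ideals on the right have bases
\[
\{1,a,b\},\quad\{b\}\cup\{c^id^j\},\quad\{b\}\cup\{d^j\},\quad\{1,b\},
\quad\text{and}\quad\{1\},
\]
respectively. Multiply these bases by $a$, $c$, $d$, $a$, and $a$. The resulting
sets are linearly independent in $R$, $R$, $R/(c)$, $R/(c)$, and $R/(c,d)$. In
degree at most two, this is read from the five equations; in higher degrees, it is
seen in $R/(a,b)=\kk[c,d]$. The five equalities follow.

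Now let $J\subsetneq K$ be in $\F$. If $a\notin K$, then $K$ is $(c)$ or $(c,d)$,
and we take $K'$ to be $0$ or $(c)$, respectively. If $K=J+(a)$, then we take
$K'=J$. In the remaining case, $J+(a)\subsetneq K$, and we omit from $K$ a variable
which is not in $J+(a)$. The colon ideal $(K':K)$ is in $\F$ because
\[
R/(a)=\kk[b,c,d]/(b^2,bc,bd)
\]
is defined by monomials.

Therefore Theorem~\ref{main} applies to $R$. To illustrate the reduction step, take
$x=a$, $y_1=c$, and $y_2=d$. Then $L_1R=(a)$ and $L_2R=(a,c)$, and
Proposition~\ref{betti}.(\ref{betti.a}) gives
\[
P_R\preccurlyeq(1+t)^3+t(1+t)^3+t(1+t)(1+t)^2=1+5t+9t^2+7t^3+2t^4.
\]
\end{enumerate}
\end{examples}

\section{Application: The first two rows of the Betti table.}

The word ``hereditary'' does not appear in the hypotheses of this section.
Proposition~\ref{row1} concerns all quadratic algebras. It takes the place of the
induction hypothesis for the ring $R_Y$ in the proof of Theorem~\ref{rows}.

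\begin{proposition}\label{row1}
If $R$ is a quadratic algebra, then $\beta_{i,i+1}(R)=0$ for $\ell(R)<i$.
\end{proposition}

\begin{proof}
Write $R=S/I$, fix a monomial order, and let $J$ be the ideal generated by
$\ini(I)_2$. The module $\ini(I)/J$ is zero in degrees at most two; so
$\Tor^S_{i-1}(\ini(I)/J,\kk)_{i+1}=0$. It follows that the map
\[
\Tor_i^S(S/J,\kk)_{i+1}\to\Tor_i^S(S/\ini(I),\kk)_{i+1}
\]
is surjective. Together with \ref{semi}, this gives
$\beta_{i,i+1}(R)\le\beta_{i,i+1}(S/J)$. The ring $S/J$ is strongly Koszul by
\ref{strong}. Corollaries~\ref{classes} and \ref{degen}.(\ref{degen.a}) yield
$\pd S/J\le\ell(S/J)\le\ell(R)$.
\end{proof}

\begin{theorem}\label{rows}
Let $R$ be a quadratic algebra with a Koszul filtration. Then
\[
\beta_{i,i+1}(R)=\beta_{i,i+2}(R)=0,\quad\text{for $\ell(R)<i$.}
\]
In particular, if $\reg R\le2$, then $\pd R\le\ell(R)\le g(R)$.
\end{theorem}

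\begin{proof}
In light of Proposition~\ref{row1}, we need only consider $\beta_{i,i+2}(R)$. Apply
Definition~\ref{filt} repeatedly, beginning with $\m$, to see that
\begin{equation}\label{flag}
\begin{gathered}
\text{$R_1$ has a basis $x_1,\dots,x_n$ such that each ideal}\\
\text{$((x_1,\dots,x_{j-1}):_Rx_j)$ is generated by linear forms.}
\end{gathered}
\end{equation}
We prove the vanishing, by induction on $n$, for all quadratic algebras which
satisfy (\ref{flag}). The case $n=0$ is clear. If $1\le n$, then $x=x_1$ provides
Data~\ref{data}.(\ref{data.a}), and $R_X$ satisfies (\ref{flag}). Fix $i$ with
$\ell(R)<i$.

If $e=0$, then $\beta_{i,i+2}(R)=\beta_{i,i+2}(R_X)=0$, by \ref{regular},
Observation~\ref{easy}.(\ref{easy.b}), and induction. If $1\le e$, then the exact
sequence (\ref{mult}), together with \ref{ses} and \ref{kunneth}, gives
\[
\beta_{i,i+2}(R)\le\sum_{a=0}^e\binom ea\beta_{i-a,\,i-a+1}(R_Y)
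+\beta_{i,i+2}(R_X)+\beta_{i-1,i+1}(R_X).
\]
Observation~\ref{easy} shows that $\ell(R_Y)<i-e$ and $\ell(R_X)<i-1$. The sum over
$a$ vanishes by Proposition~\ref{row1}, and the last two terms vanish by induction.
\end{proof}

\begin{remark}
The obstacle to proving Theorem~\ref{main} for an arbitrary Koszul filtration is
the following. The rings $R_Y$ and $R_{L_j}$ are still Koszul, but the given
filtration need not induce a filtration on them. Thus we do not know that the
reduction step can be applied to them. Propositions~\ref{betti} and \ref{pd} do
apply whenever the bounds for the smaller rings are known for some other reason.
For instance, in Proposition~\ref{betti}.(\ref{betti.b}) these rings may be Koszul
almost complete intersections, by \cite{M18}, or Koszul algebras defined by at most
four quadrics, by \cite{BHI17} and \cite{MM21}.
\end{remark}

\section{Application: The depth of the powers of the defining ideal.}

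A theorem of Brodmann \cite{B79}, which refines an inequality of Burch, states
that, for a proper homogeneous ideal $I$ of $S$, the number $\depth S/I^m$ is
constant for $0\ll m$, and that this constant is at most $\dim S$ minus the
analytic spread of $I$. Theorem~\ref{main}.(\ref{main.b}) gives the opposite
inequality for the first power.

\begin{proposition}
If the quadratic algebra $R=S/I$ has a hereditary Koszul filtration, then
\[
\depth S/I^m\le\dim S-\ell(R)\le\depth S/I,\quad\text{for $0\ll m$.}
\]
In particular, if $\depth R=0$, then $I$ contains $\dim S$ algebraically
independent quadrics, and the homogeneous maximal ideal of $S$ is an associated
prime of $S/I^m$ for all large $m$.
\end{proposition}

\begin{proof}
The first inequality is Brodmann's. The second follows from
Theorem~\ref{main}.(\ref{main.b}) and the Auslander--Buchsbaum formula. If
$\depth R=0$, then these inequalities force $\ell(R)=\dim S$ and $\depth S/I^m=0$
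for $0\ll m$.
\end{proof}

\end{document}
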